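\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=14cm,height=22cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ol}{\overline}

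\begin{document}

\title{Poonen's question on $p$-adic closures and semi-abelian
  varieties\footnote{AMS Classification: 11G10, 11J81, 11J95, 14L10.
    Key words: semi-abelian varieties; $p$-adic logarithms; Leopoldt's
    conjecture; Ribet points; algebraic subgroup theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Poonen proposed a formula for the dimension of the $p$-adic closure
  of a finitely generated group of rational points on a commutative
  algebraic group. For the integral points of tori it contains
  Leopoldt's conjecture, and it is expected to hold for Mordell--Weil
  groups of abelian varieties. We show that it is false, at every
  prime, for the full group of integral points of a semi-abelian
  variety of dimension~$9$. We then construct groups of points on
  semi-abelian varieties over~$\Q$ whose closures have less than half
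  the predicted dimension, which is impossible on tori. Finally, we
  sharpen Waldschmidt's lower bound for non-split semi-abelian
  varieties, and find that these groups attain it asymptotically.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In the note~\cite{Poonen}, Poonen considered a commutative algebraic
group $G$ over~$\Q$ and a finitely generated subgroup $\Gamma$ of
$G(\Q)$ whose closure in $G(\Q_p)$ is compact. This closure is a
$p$-adic Lie group, and we write $n(\Gamma)$ for its dimension. Each
algebraic subgroup $H$ of $G$ gives an upper bound for it, so that
\[
  n(\Gamma)\leq\delta(\Gamma):=
  \min_H\bigl(\dim H+\rk\Gamma/(\Gamma\cap H)\bigr).
\]
His question was:
\begin{quote}
  do the algebraic subgroups account for all $p$-adic relations, in
  the sense that $n(\Gamma)=\delta(\Gamma)$?
\end{quote}
For arbitrary $\Gamma$ the answer is known to be negative. If
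$P_1,P_2,P_3$ are independent points on an elliptic curve~$E$, the
logarithms of the points $(0,P_3,-P_2)$, $(-P_3,0,P_1)$ and
$(P_2,-P_1,0)$ of $E^3$ form an antisymmetric matrix of odd size;
see~\cite{W11}. This example leaves two problems open.

The first concerns the case for which the question was designed, where
$\Gamma$ is the group of \emph{all} integral points. For a suitable
class of tori the equality is then equivalent to Leopoldt's
conjecture~\cite{Poonen}. For abelian varieties it is a conjecture of
Poonen and Prasad; see \cite{Prasad} and~\cite[Remark~5.5]{BSW}. Does
it hold for semi-abelian varieties, which include both?

The second is the size of the possible failure. Let $d=\dim G$, and
let $\mu$ be the minimum, over the quotients of $G$ of positive
dimension, of the rank of the image of $\Gamma$ divided by the
dimension. Waldschmidt proved that $n(\Gamma)\geq d\mu/(\mu+1)$ for
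tori~\cite{W81}, and that $n(\Gamma)\geq d\mu/(\mu+2)$ in general
(\cite{W83},~\cite{W11}). Applied along a suitable filtration of~$G$,
these give $n(\Gamma)\geq\delta(\Gamma)/2$ and
$n(\Gamma)\geq\delta(\Gamma)/3$, respectively; see also~\cite{Roy}. For
powers of an elliptic curve over~$\Q$, the expected algebraic
independence of logarithms would restore the factor~$1/2$,
by~\cite{FR}. Is $1/2$ the true factor for all semi-abelian varieties?

The aim of this article is to answer both questions in the negative.
Every elliptic curve over $\Q$ of rank at least~$3$ gives a
semi-abelian variety whose integral points have $\delta(\Gamma)=\dim G$,
although their closure is open for no~$p$
(Theorem~\ref{thm:integral}). There is also a semi-abelian variety
over $\Q$ with a group of points for which, at every prime,
\[
  \dim G=\rk\Gamma=\delta(\Gamma)=3003,\qquad n(\Gamma)=1287
\]
(Theorem~\ref{thm:ribet} and Corollary~\ref{cor:ratios}). In the other
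direction, we prove a lower bound in which the toric part of $G$ has
weight~$1$ rather than~$2$ (Theorem~\ref{thm:lower}), as it does
in~\cite{W88} when it is a direct factor. Our second family of
examples shows that this bound is asymptotically sharp.

The article is organised as follows. Section~\ref{sec2} describes the
extensions of powers of an elliptic curve by tori, with their
logarithms and their subgroups. Sections~\ref{sec3} and~\ref{sec4}
contain the two examples, and Section~\ref{sec5} the lower bound.

\begin{Remark}
  All our results are unconditional, but they do not decide the
  conjecture of Poonen and Prasad for abelian varieties. Nor do we
  determine the infimum of $n(\Gamma)/\delta(\Gamma)$ for semi-abelian
  varieties over~$\Q$: we only bring the upper bound down from $1/2$
  to~$11/27$, while the lower bound remains~$1/3$.
\end{Remark}

\begin{Remark}
  The second example combines two known devices. One is the deficient
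  points of Jacquinot and Ribet (\cite{JR},~\cite{Breen}), whose
  relative height vanishes~\cite{Bertrand}. We use their description
  through the symmetry of the Poincar\'e torsor, as in~\cite{BE}. The
  other is the exterior algebra, with which Derksen and
  Makam~\cite{DM} showed that the factor~$2$ in~\cite{FR} is optimal.
  They use one differential of the Koszul complex. We use two
  consecutive ones, and the vanishing of their composite is the
  condition for Ribet points to exist.
\end{Remark}

\section{Extensions of powers of an elliptic curve}\label{sec2}
Let $K$ be a number field embedded in~$\Q_p$, with ring of
integers~$O$. The main case is $K=\Q$, where $p$ is arbitrary and our
groups will not depend on it. We define $n(\Gamma)$ and
$\delta(\Gamma)$ as above, with subgroups over~$K$. In the definition
of $\delta(\Gamma)$ it suffices to take $H$ connected. Such a subgroup
of a semi-abelian variety is semi-abelian. We write $g(H)$ and $t(H)$
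for the dimensions of its abelian and toric parts, and $\ell(H)$ for
the rank of~$\Gamma\cap H$. For $H=G$ we just write $g$, $t$
and~$\ell$, so that $d=g+t$.

Let $E$ be an elliptic curve over $K$ with $\End_K(E)=\Z$; this is
automatic if $K$ has a real place. Let $\cE$ be the identity component
of its N\'eron model over~$O$. We identify $E$ with its dual.
Biextensions of $E\times E$ by~$\Gm$, and their isomorphisms, extend
uniquely to $\cE\times\cE$ (\cite[Exp.~VIII, 7.1]{SGA7}). So the
Poincar\'e torsor gives a $\Gm$-torsor $\cP$ on $\cE\times\cE$ with two
compatible partial group laws
\[
  \cP(x,y)\otimes\cP(x',y)=\cP(x+x',y),\qquad
  \cP(x,y)\otimes\cP(x,y')=\cP(x,y+y'),
\]
and with an involution $s\colon\cP(x,y)\to\cP(y,x)$ that commutes with
$\Gm$ and exchanges these laws. We write $m\cdot_1$ and $m\cdot_2$ for
multiplication by $m$ under the two laws.

We need a splitting of the kind that underlies $p$-adic heights
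(\cite{MT},~\cite{Zarhin}). As no canonical choice is required, its
construction is short, for every type of reduction.

\begin{Proposition}\label{prop:lambda}
  There is a continuous map $\lambda\colon\cP(\Z_p)\to\Q_p$ that is
  additive for both partial group laws, such that
  $\lambda\circ s=\lambda$ and $\lambda(uz)=\log_p u+\lambda(z)$ for
  all $u$ in~$\Z_p^\times$.
\end{Proposition}
\begin{proof}
  Let $B$ be an open subgroup of $\cE(\Z_p)$ isomorphic to~$\Z_p$, let
  $m$ be its index and $b$ a topological generator. Choose $z_0$ in
  $\cP(\Z_p)$ above~$(b,b)$. The map
  $(a,c)\mapsto a\cdot_1(c\cdot_2z_0)$ on $\Z^2$ is additive in each
  variable. Its reduction modulo $p^k$ is periodic in both variables,
  because $\cP(\Z/p^k\Z)$ is a biextension of finite groups. Hence it
  extends continuously to~$\widehat\Z^2$. Restricting to the
  factor~$\Z_p^2$ gives a continuous bi-additive section $\sigma$ of
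  $\cP(\Z_p)$ over~$B\times B$.

  Above $B\times B$ we put $\lambda_0(u\sigma(x,y))=\log_pu$. For
  arbitrary $z$ we put
  $\lambda_1(z)=m^{-2}\lambda_0(m\cdot_1(m\cdot_2z))$. The operation
  $z\mapsto m\cdot_1(m\cdot_2z)$ respects both laws and raises scalars
  to the power~$m^2$. So $\lambda_1$ has all the required properties
  except perhaps symmetry, and
  $\lambda=(\lambda_1+\lambda_1\circ s)/2$ has them all.
\end{proof}

We extend $\lambda$ additively to tensor products of fibres of $\cP$
and of their inverses. It is then compatible with all identifications
given by the partial group laws.

Now let $P_1,\ldots,P_r$ be $\Z$-linearly independent points
of~$\cE(O)$. Let $U$ and $W$ be free $\Z$-modules of ranks $g$
and~$t$, with bases $(u_I)$ and~$(w_J)$, and let
$\beta_1,\ldots,\beta_r\colon U\to W$ be linear maps. Write
\[
  \beta_a(u_I)=\sum_J\beta_{a,J,I}\,w_J,\qquad
  Q_{J,I}=\sum_a\beta_{a,J,I}\,P_a .
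\]
We define $\pi\colon\cG\to\cE\otimes U=\cE^g$ to be the torsor under
$T=\Gm\otimes W=\Gm^t$ with fibres
\begin{equation}\label{eq:fibre}
  \pi^{-1}(x)=\prod_J\ \bigotimes_I\cP(x_I,Q_{J,I}),\qquad x=(x_I)_I .
\end{equation}
The first partial group law makes $\cG$ an extension of $\cE\otimes U$
by~$T$. Its generic fibre $G$ is a semi-abelian variety. We write its
points as $(x,(z_J)_J)$.

\begin{Lemma}\label{lem:log}
  Let $\Log\colon\cG(\Z_p)\to\Q_p^g\times\Q_p^t$ send $(x,(z_J)_J)$ to
  $((\log_Ex_I)_I,(\lambda(z_J))_J)$. For every finitely generated
  subgroup $\Gamma$ of~$\cG(O)$, the closure of $\Gamma$ in $G(\Q_p)$
  is compact, and $n(\Gamma)$ is the dimension of the $\Q_p$-span
  of~$\Log(\Gamma)$.
\end{Lemma}
\begin{proof}
  The group $\cG(\Z_p)$ is compact and $\Log$ is a continuous
  homomorphism. Its kernel is finite, since those of $\log_E$ on
  $\cE(\Z_p)$ and of $\log_p$ on $\Z_p^\times$ are finite. It maps the
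  closure of $\Gamma$ onto the $\Z_p$-span of~$\Log(\Gamma)$.
\end{proof}

Let $H$ be a connected algebraic subgroup of $G$ over~$K$. Its maximal
torus corresponds to a subspace $W_H$ of $W_\Q$ of dimension~$t(H)$.
As $\End_K(E)=\Z$, we have $\pi(H)=E\otimes(U\cap U_H)$ for a subspace
$U_H$ of $U_\Q$ of dimension~$g(H)$.

\begin{Lemma}\label{lem:subgroups}
  We have $\beta_a(U_H)\subset W_H$ for all~$a$. If a point of $H$
  lies above $\sum_aP_a\otimes v_a$, with $v_a\in U$, then all $v_a$
  are in~$U_H$.
\end{Lemma}
\begin{proof}
  Let $u$ be in $U\cap U_H$, and let $\chi\colon W\to\Z$ vanish
  on~$W_H$. Replacing $\chi$ by a non-zero multiple, we may assume
  that, as a character of~$T$, it is trivial on~$H\cap T$. The image of
  $H$ in the push-out $\chi_*G$ then splits that extension
  over~$\pi(H)$. So its pullback by $E\to\pi(H)$, $x\mapsto x\otimes u$,
  is split. By~\eqref{eq:fibre}, the class of this pullback is
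  $\sum_a\chi(\beta_au)P_a$. The $P_a$ being independent, all
  $\chi(\beta_au)$ are zero. This proves the first claim.

  For the second, let $\psi\colon U\to\Z$ vanish on~$U_H$. Then
  $\sum_a\psi(v_a)P_a=0$, hence all $\psi(v_a)$ are zero.
\end{proof}

\section{The example with all integral points}\label{sec3}
In this section $K=\Q$, and $r$ is the rank of~$E(\Q)$. Thus
$P_1,\ldots,P_r$ generate a subgroup of finite index. We take for
$\cG$ the extension of $\cE^r$ by $\Gm^{r(r+1)/2}$ whose fibre above
$(x_1,\ldots,x_r)$ is
\[
  \prod_{1\leq i\leq j\leq r}\cP(x_i,P_j)\otimes\cP(x_j,P_i).
\]
In the notation of Section~\ref{sec2}, $U=\Z^r$, and the basis of $W$
consists of vectors $w_{ij}=w_{ji}$, with $\beta_a(u_i)=w_{ai}$ for
$a\neq i$ and $\beta_i(u_i)=2w_{ii}$. So we may identify $W_\Q$ with
$\Sym^2U_\Q$ in such a way that $\beta_a$ is multiplication by~$u_a$.

\begin{Theorem}\label{thm:integral}
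  Assume that $r\geq3$, and let $\Gamma=\cG(\Z)$. Then $\Gamma$ has
  rank~$r^2$, and $\delta(\Gamma)=\dim G=r(r+3)/2$. For every prime
  $p$ we have $n(\Gamma)<\dim G$.
\end{Theorem}
\begin{proof}
  As $\mathrm{Pic}(\Z)=0$, the map $\cG(\Z)\to\cE(\Z)^r$ is surjective.
  Its kernel $T(\Z)$ is finite. So $\Gamma$ is finitely generated, of
  rank~$r^2$.

  Let $H$ be a connected subgroup of~$G$, and let $c$ be the
  codimension of $U_H$ in~$U_\Q$. The group $\pi(H)(\Q)$ has
  rank~$r(r-c)$, so $\Gamma/(\Gamma\cap H)$ has rank at least~$rc$. By
  Lemma~\ref{lem:subgroups}, $W_\Q/W_H$ is a quotient of
  $\Sym^2(U_\Q/U_H)$. Since $c\leq r$ and $r\geq3$, we get
  \[
    \dim G/H\leq c+\frac{c(c+1)}2=c\cdot\frac{c+3}2\leq rc .
  \]
  Hence $\delta(\Gamma)=\dim G$.

  Now we fix~$p$. Choose $z_{ab}$ in $\cP(\Z)$ above $(P_a,P_b)$. Let
  $S$ be the $r$ by $r$ matrix with entries~$\lambda(z_{ab})$, and let
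  $\omega$ be the column vector with entries~$\log_EP_a$. It is
  non-zero because the $P_a$ are not torsion. Let $\Gamma_1$ be the
  subgroup of finite index of $\Gamma$ consisting of the points with
  $x_i=\sum_am_{ia}P_a$ for some integer matrix $M=(m_{ia})$. The
  coordinate of index $(i,j)$ of such a point is
  \[
    \pm\bigotimes_az_{aj}^{\otimes m_{ia}}\otimes
    \bigotimes_az_{ai}^{\otimes m_{ja}} .
  \]
  Therefore, if we arrange the toric coordinates in a symmetric
  matrix, its image under $\Log$ is
  \[
    (\xi,\Lambda)=\bigl(M\omega,\ MS+(MS)^{\mathsf T}\bigr).
  \]
  The system $Sy=\kappa\omega$ has $r$ equations and $r+1$ unknowns, so
  it has a non-zero solution $(y,\kappa)$ in $\Q_p^r\times\Q_p$. As
  $\omega\neq0$, we have $y\neq0$. For every $M$ we find
  \[
    y^{\mathsf T}\Lambda y=2\,y^{\mathsf T}MSy
    =2\kappa\,y^{\mathsf T}M\omega=2\kappa\,y^{\mathsf T}\xi .
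  \]
  This is a non-trivial linear equation in $(\xi,\Lambda)$ that does
  not depend on~$M$. By Lemma~\ref{lem:log},
  $n(\Gamma)=n(\Gamma_1)<\dim G$.
\end{proof}

\begin{Remark}
  The curve $y^2+y=x^3-7x+6$ has rank~$3$ (\cite{BGZ}). It gives an
  extension of $E^3$ by $\Gm^6$ whose integral points have rank~$9$ and
  satisfy $\delta(\Gamma)=9$, but whose $p$-adic closures all have
  dimension at most~$8$. The choice of the model $\cG$ plays no role:
  the groups of integral points of two group schemes of finite type
  over $\Z$ with generic fibre $G$ have commensurable images
  in~$G(\Q)$.
\end{Remark}

\section{The example with Ribet points}\label{sec4}
We return to the situation of Section~\ref{sec2}, with any $r$
independent points $P_1,\ldots,P_r$. Let $\iota_a$ be the contraction
on the exterior algebra of $\Z^r$ by the $a$th coordinate form. We have
$\iota_a\iota_b=-\iota_b\iota_a$. For an integer $j$ with
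$2\leq j\leq r$ we put
\[
  X=\textstyle\bigwedge^j\Z^r,\qquad U=\bigwedge^{j-1}\Z^r,\qquad
  W=\bigwedge^{j-2}\Z^r,\qquad \beta_a=\iota_a ,
\]
and we let $\cG$ be the corresponding extension of $\cE\otimes U$ by
$\Gm\otimes W$. The homomorphism
\[
  \varphi\colon X\to\cE(O)\otimes U,\qquad
  x\mapsto\sum_aP_a\otimes\iota_a(x)
\]
is injective, because the $P_a$ are independent and no non-zero element
of $X$ is killed by all~$\iota_a$. We will lift it to~$\cG(O)$.

For $z$ a local section of $\cP(P_a,P_b)$, the section
$z\otimes s(z)^{-1}$ does not depend on~$z$. It therefore defines a
point
\[
  \rho_{ab}\in\bigl(\cP(P_a,P_b)\otimes\cP(P_b,P_a)^{-1}\bigr)(O).
\]
This is a value of the Ribet section attached to the antisymmetric
endomorphism $(x,y)\mapsto(y,-x)$ of~$E^2$; see
\cite[Proposition~3.1]{BE}. The symmetry of $\lambda$ gives
$\lambda(\rho_{ab})=0$.

\begin{Proposition}\label{prop:lift}
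  There is a homomorphism $R\colon X\to\cG(O)$ with
  $\pi\circ R=\varphi$, such that the last $t$ coordinates of
  $\Log\circ R$ vanish.
\end{Proposition}
\begin{proof}
  It suffices to define $R(x)$ for $x$ in a basis of~$X$. Let
  $c_{ab}^J$ be the coefficient of $w_J$ in $\iota_b\iota_a(x)$. By
  bi-additivity, the factor of index $J$ in the fibre~\eqref{eq:fibre}
  above $\varphi(x)$ is
  \[
    \bigotimes_{a,b}\cP(P_a,P_b)^{\otimes c^J_{ab}}
    =\bigotimes_{a<b}
    \bigl(\cP(P_a,P_b)\otimes\cP(P_b,P_a)^{-1}\bigr)^{\otimes c^J_{ab}},
  \]
  where the equality holds because $c^J_{ab}=-c^J_{ba}$. We take
  $z_J=\bigotimes_{a<b}\rho_{ab}^{\otimes c^J_{ab}}$. Then
  $\lambda(z_J)=0$.
\end{proof}

We put $\Gamma=R(X)$. To control all subgroups of $G$ at once, we use
the symmetry of the exterior algebra.

\begin{Lemma}\label{lem:four}
  Let $f$ be a linear form on~$\R^3$. For every connected subgroup $H$
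  of $G$ over~$K$,
  \[
    f\bigl(\ell(H),g(H),t(H)\bigr)\leq
    \max\{0,\ f(0,0,t),\ f(0,g,t),\ f(\ell,g,t)\}.
  \]
\end{Lemma}
\begin{proof}
  Call a triple $(X',U',W')$ of subspaces of $X_\Q$, $U_\Q$, $W_\Q$
  \emph{closed} if $\iota_aX'\subset U'$ and $\iota_aU'\subset W'$ for
  all~$a$. By Lemma~\ref{lem:subgroups}, the triple
  $(R^{-1}(H)_\Q,U_H,W_H)$ is closed, and its dimensions are $\ell(H)$,
  $g(H)$ and~$t(H)$.

  We evaluate $f$ on closed triples through their dimensions. Sums and
  intersections of closed triples are closed, and
  $f(Y+Y')+f(Y\cap Y')=f(Y)+f(Y')$. So the closed triples that maximise
  $f$ are stable under sums, and there is a largest one. The group
  $\GL_r(\Q)$ permutes the closed triples, since it preserves the span
  of the~$\iota_a$. Hence it fixes the largest maximiser. Exterior
  powers of $\Q^r$ are irreducible, so each member of that triple is
  zero or the whole space. As $U_\Q$ is spanned by the $\iota_aX$ and
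  $W_\Q$ by the~$\iota_aU$, only the four cases in the statement
  remain.
\end{proof}

\begin{Theorem}\label{thm:ribet}
  The group $\Gamma$ is Zariski dense in~$G$, and
  \[
    \ell=\binom rj,\qquad d=\binom{r+1}{j-1},\qquad
    \delta(\Gamma)=\min(\ell,d),\qquad
    n(\Gamma)=\binom{r-1}{j-1}=\frac jr\,\ell .
  \]
\end{Theorem}
\begin{proof}
  The values of $\ell$ and of $d=\binom r{j-1}+\binom r{j-2}$ are clear.
  If $H$ is the identity component of the Zariski closure of~$\Gamma$,
  then $R^{-1}(H)_\Q=X_\Q$. Lemma~\ref{lem:subgroups} then gives
  $U_H=U_\Q$ and $W_H=W_\Q$, so $H=G$.

  By Lemma~\ref{lem:four}, $\ell(H)-\dim H\leq\max(0,\ell-d)$ for all
  connected~$H$. This says that $\delta(\Gamma)\geq\min(\ell,d)$, and
  the subgroups $0$ and $G$ give equality.

  By Lemma~\ref{lem:log} and Proposition~\ref{prop:lift}, $n(\Gamma)$
  is the rank of
  \[
    \sum_a(\log_EP_a)\,\iota_a\colon\
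    \textstyle\bigwedge^j\Q_p^r\longrightarrow\bigwedge^{j-1}\Q_p^r .
  \]
  This is the contraction by a non-zero linear form on~$\Q_p^r$. Its
  image is the $(j-1)$th exterior power of the kernel of that form,
  which has dimension $\binom{r-1}{j-1}$.
\end{proof}

\begin{Corollary}\label{cor:ratios}
  \begin{enumerate}
  \item Over $\Q$ there are pairs $(G,\Gamma)$ such that, for every
    prime~$p$, $(d,\ell,\delta(\Gamma),n(\Gamma))$ equals
    $(120,126,120,56)$, respectively $(3003,3003,3003,1287)$. There is
    also a pair with $n(\Gamma)=\frac{11}{27}\,\delta(\Gamma)$ for
    every~$p$.
  \item For every prime $p$ and every $\theta>(3-\sqrt5)/2=0.381\ldots$
    there is a pair over a totally real number field $K\subset\Q_p$
    with $n(\Gamma)<\theta\,\delta(\Gamma)$.
  \end{enumerate}
\end{Corollary}
\begin{proof}
  We have
  \[
    \frac d\ell=\frac{j(r+1)}{(r+1-j)(r+2-j)} .
  \]
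  Elkies has exhibited an elliptic curve over $\Q$ with $28$
  independent rational points (\cite{Elkies},~\cite{KSW}). Suitable
  multiples of them lie in~$\cE(\Z)$. For part~1 we take $(r,j)$ equal
  to $(9,4)$, $(14,6)$ and~$(27,11)$. In the last case
  $d/\ell=308/306$, so that $\delta(\Gamma)=\ell$.

  For part~2, let $E\colon y^2=F(x)$ be defined over~$\Q$. By Hilbert's
  irreducibility theorem with weak approximation, infinitely many real
  quadratic fields $\Q(\sqrt{F(x)})$, with $x\in\Q$, embed in~$\Q_p$.
  Choose one such $x$ for each field. By Northcott's theorem only
  finitely many of the points $(x,\sqrt{F(x)})$ are torsion. The others
  are independent, as they transform under distinct quadratic
  characters. So every $r$ occurs over some totally real
  $K\subset\Q_p$. Let $j/r$ tend to a number $\theta'<1$ strictly
  between $(3-\sqrt5)/2$ and~$\theta$. Then $d/\ell$ tends to
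  $\theta'/(1-\theta')^2>1$, hence $n(\Gamma)/\delta(\Gamma)$ tends
  to~$\theta'$.
\end{proof}

\section{The Ribet examples are asymptotically extremal}\label{sec5}
In this section $G$ is any non-zero semi-abelian variety over
$K\subset\Q_p$, and $\Gamma$ is a finitely generated subgroup of $G(K)$
with compact closure in~$G(\Q_p)$. We call the pair \emph{balanced} if
\[
  \ell(H)-t(H)\leq\frac{\ell-t}{d}\,\dim H
\]
for all connected subgroups $H$ over~$K$. The inequality then holds for
all connected subgroups over~$\ol K$. Indeed, the left side minus the
right side is supermodular in $H$ and takes finitely many values, so it
has a largest maximiser, which is Galois invariant.

\begin{Theorem}\label{thm:lower}
  If $(G,\Gamma)$ is balanced and $\ell>t$, then
  \[
    n(\Gamma)\geq\frac{d\,\ell}{\ell+2g+t}.
  \]
\end{Theorem}

The proof follows Schneider's method, in the form of Laurent's
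interpolation determinants~\cite{Laurent}. The point is to keep
different degrees in the abelian and toric directions although $G$ is
not a product. We first recall the zero estimate without multiplicities
(\cite{Philippon},~\cite{Nakamaye}), with its proof. For a finite set
$\Sigma$ containing~$0$, we let $\Sigma(k)$ be the set of sums of $k$
elements of~$\Sigma$.

\begin{Lemma}\label{lem:zero}
  Let $\ol G$ be a projective equivariant compactification of $G$
  over~$\ol K$, and let $D$ be an ample effective Cartier divisor on it
  whose support contains~$\Sigma(d)$. There is a connected subgroup
  $H\neq G$ such that
  \[
    \#\bigl((\Sigma+H)/H\bigr)\cdot\deg_D\ol H\leq\deg_D\ol G .
  \]
\end{Lemma}
\begin{proof}
  For $0\leq k\leq d$ let $Z_k=\{x\in G: x+\Sigma(k)\subset D\}$. These
  closed sets decrease, contain~$0$, and have dimension less than~$d$.
  So $\dim Z_k=\dim Z_{k+1}$ for some~$k$. Let $Y$ be a component of
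  $Z_{k+1}$ of that dimension, and let $H$ be the identity component of
  its stabiliser. The set $Z=\{x\in G:x+Y\subset Z_k\}$
  contains~$\Sigma$. It is a finite union of cosets of~$H$, because for
  $x$ in $Z$ the translate $x+Y$ is a component of~$Z_k$.

  Now $Z$ is cut out in $G$ by translates of~$D$, and these are
  numerically equivalent to~$D$. Intersecting a closed subset of
  $\ol G$ with one of them does not increase the sum of the $D$-degrees
  of its components. Hence the closures of the cosets in $Z$ have total
  degree at most~$\deg_D\ol G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Put $n=n(\Gamma)$. It is the dimension of the $\Q_p$-span of
  $\log_G\Gamma$, and $n\geq1$. We may replace $\Gamma$ by a subgroup of
  finite index, so we assume that it is free, with basis
  $\gamma_1,\ldots,\gamma_\ell$. We enlarge $K$ inside $\ol\Q_p$ so
  that the torus of $G$ splits, and call $v$ the resulting place
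  of~$K$. Let $\pi\colon G\to A$ be the abelian quotient and $\cN$ the
  Poincar\'e bundle on $A\times A^\vee$. A character $\chi\in\Z^t$ of
  the torus gives a point $q_\chi$ of $A^\vee(K)$ and, for each $x$
  in~$G$, a non-zero vector $\chi(x)$ in $\cN(\pi x,q_\chi)$, additively
  in $\chi$ and in~$x$.

  We fix a real number $e$ with $0<e<(\ell-t)/d$. For a large integer
  $S$ we put
  \[
    N=\lfloor S^e\rfloor,\qquad
    \Sigma=\{a_1\gamma_1+\cdots+a_\ell\gamma_\ell:0\leq a_i<S\}.
  \]
  Implied constants below do not depend on~$S$. Sums over the places
  $w$ of $K$ carry the usual weights of the product formula.

  \medskip\noindent\textbf{The sections.}
  We give $\cN$ its canonical metrics (\cite[Section~9.5]{BG}), for
  which both partial group laws are isometries. Thus
  $\log\|\chi(x)\|_w$ is bi-additive in $(\chi,x)$, and it vanishes on
  $\Z^t\times\Gamma$ for almost all~$w$. Choose very ample bundles $L$
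  on $A$ and $L'$ on $A^\vee$ such that
  $(L\boxtimes L')\otimes\cN^{-1}$ is generated by finitely many global
  sections~$F_1,F_2,\ldots$. We metrise $L$ and $L'$ by the maximum
  norms of their projective embeddings.

  For $q$ in $A^\vee(K)$, choose an $F_k$ that does not vanish at
  $(0,q)$, and a projective coordinate $y$ of $A^\vee$ that does not
  vanish at~$q$. Then $\sigma_q=F_k(\cdot,q)/y(q)$ is a non-zero section
  of $L\otimes\cN(\cdot,q)^{-1}$, and
  \[
    \sum_w\log\sup\|\sigma_q\|_w\leq h_{L'}(q)+O(1).
  \]
  The right side is $O(S^2)$ if $q=q_\chi$ with $\chi\in[0,S]^t$. We
  write each integer vector $\chi\in[0,NS]^t$ as a sum of $N$ integer
  vectors in~$[0,S]^t$, and let $\sigma_\chi$ be the product of the $N$
  corresponding sections. We also choose $\binom{N+g}{g}$ monomials $m$
  of degree $N$ in the coordinates of $A$ that are linearly independent
  on~$A$. Let $\phi_1,\ldots,\phi_M$ be all the sections
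  \[
    x\longmapsto m(\pi x)\,\sigma_\chi(\pi x)\,\chi(x)
  \]
  of $\pi^*L^{2N}$ on~$G$. They are linearly independent, since the
  torus acts on them through the characters~$\chi$. We have
  $M\asymp N^dS^t$. If $\chi_i$ is the character of~$\phi_i$, then on
  $G(\ol K_w)$ we have
  \begin{equation}\label{eq:bounds}
    \|\phi_i(x)\|_w\leq C_{i,w}\|\chi_i(x)\|_w,\qquad\text{with}\quad
    \sum_w\log C_{i,w}\leq O(NS^2),
  \end{equation}
  and $C_{i,w}=1$ for almost all~$w$.

  \medskip\noindent\textbf{A non-zero determinant.}
  Let $\ol G$ be the $(\mathbb P^1)^t$-bundle over $A$ that
  compactifies~$G$, and let $B=B_1+\cdots+B_t$ be the sum of its
  divisors at infinity. The $\phi_i$ extend to sections of
  $\pi^*L^{2N}(NS\,B)$. Each $B_k$ is numerically equivalent to the
  corresponding divisor at zero, from which it is disjoint. Hence $B_k$
  is nef and $B_k^2$ is numerically trivial. As $B$ is ample on the
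  fibres of~$\pi$, the class $D=2N\pi^*L+NS\,B$ is ample, and
  \[
    \deg_D\ol G=O(N^dS^t),\qquad
    \deg_D\ol H\geq N^{\dim H}S^{t(H)}
  \]
  for every connected subgroup~$H$. For the second inequality, all terms
  in the expansion of the degree are non-negative, and
  $(\pi^*L)^{g(H)}B^{t(H)}\cdot\ol H$ is a positive integer.

  Suppose that a non-zero linear combination of the $\phi_i$ vanishes
  on~$\Sigma(d)$. The set $\Sigma$ meets at least $S^{\ell-\ell(H)}$
  cosets of any subgroup~$H$. So Lemma~\ref{lem:zero} gives an
  $H\neq G$ with
  \[
    S^{(\ell-t)-(\ell(H)-t(H))}=O\bigl(N^{d-\dim H}\bigr),
  \]
  the implied constant being independent of~$H$. As the pair is
  balanced, the exponent on the left is at least
  $(d-\dim H)(\ell-t)/d$. For large $S$ this contradicts the choice
  of~$e$. Hence there are $x_1,\ldots,x_M$ in $\Sigma(d)$ such that
  \[
    \Delta=\det\bigl(\phi_i(x_k)\bigr)\in
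    \bigotimes_kL^{2N}(\pi x_k)
  \]
  is non-zero. By the product formula,
  \begin{equation}\label{eq:product}
    \sum_w\log\|\Delta\|_w=-2N\sum_kh_L(\pi x_k)\geq-O(MNS^2).
  \end{equation}

  \medskip\noindent\textbf{Upper bounds.}
  By bi-additivity, $\log\|\chi_i(x_k)\|_w\leq c_wNS^2$, with $c_w=0$
  for almost all~$w$. Hence, at every place,
  \[
    \log\|\Delta\|_w\leq\sum_i\log C_{i,w}+c_wMNS^2+\epsilon_w\log M!,
  \]
  where $\epsilon_w$ is $1$ if $w$ is archimedean and $0$ otherwise.

  At $v$ we can do better. Take a basis of the $\Q_p$-span of
  $\log_G\Gamma$ consisting of sufficiently small vectors. The
  exponential map then gives an analytic homomorphism $\Phi$ from the
  closed unit polydisc of dimension $n$ to~$G$. We may assume that one
  projective coordinate $y_0$ of $A$ has norm~$1$ on its image. Each
  $\log\|\chi\circ\Phi\|_v$ is a bounded homomorphism to~$\R$, hence is
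  zero. These choices do not depend on~$S$, so at the start of the proof
  we may shrink $\Gamma$ to a subgroup of~$\Phi(p\Z_p^n)$.

  By~\eqref{eq:bounds}, $(\phi_i/y_0^{2N})\circ\Phi$ is a power series
  in $n$ variables whose coefficients have absolute value at
  most~$C_{i,v}$. Expand $\Delta$ by multilinearity in these series. A
  term can only be non-zero if its $M$ monomials are distinct, and then
  their degrees add up to at least $cM^{1+1/n}$, with $c>0$ depending
  only on~$n$. Therefore
  \[
    \log\|\Delta\|_v\leq\sum_i\log C_{i,v}-cM^{1+1/n}\log p .
  \]
  We add the bounds at all places and compare
  with~\eqref{eq:product}. Since $\log M=O(\log S)$, this gives
  $M^{1/n}=O(NS^2)$, and hence $ed+t\leq n(e+2)$. Letting $e$ tend to
  $(\ell-t)/d$, we obtain $d\ell\leq n(\ell-t+2d)=n(\ell+2g+t)$.
\end{proof}

\begin{Corollary}
  For $2j\leq r+1$, the pair of Theorem~\ref{thm:ribet} satisfies the
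  hypotheses of Theorem~\ref{thm:lower}, and
  \[
    n(\Gamma)=\Bigl(1+\frac2r\Bigr)\frac{d\,\ell}{\ell+2g+t}.
  \]
  Hence the bound of Theorem~\ref{thm:lower} cannot be multiplied by any
  constant greater than~$1$, even over totally real fields.
\end{Corollary}
\begin{proof}
  The linear form $(a,b,c)\mapsto a-c-(b+c)(\ell-t)/d$ takes the values
  $-t(\ell+g)/d$, $-\ell$ and $0$ at $(0,0,t)$, $(0,g,t)$ and
  $(\ell,g,t)$. So the pair is balanced, by Lemma~\ref{lem:four}. We have
  $(\ell+g)/(g+t)=(r+2-j)/j>1$, hence $\ell>t$. Finally
  $\ell+2g+t=\binom{r+2}j$, so that $d/(\ell+2g+t)=j/(r+2)$, whereas
  $n(\Gamma)/\ell=j/r$. We saw in the proof of
  Corollary~\ref{cor:ratios} that every $r$ occurs over a totally real
  field.
\end{proof}

\end{document}
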